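\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Admissible indigenous bundles over pointed projective lines}
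\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article concerns Mochizuki's question whether every hyperbolic curve in odd characteristic is hyperbolically ordinary. We prove that every hyperbolic curve of genus zero, in every odd characteristic, carries a nilpotent admissible indigenous bundle. We deduce a positive answer to the question in genus zero and characteristic three, for any number of marked points. We also obtain a nilpotent admissible indigenous bundle on every unpointed curve of genus two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every hyperbolic Riemann surface carries a distinguished differential equation of order two, the one which uniformizes it. In the $p$-adic Teichm\"uller theory of S. Mochizuki \cite{Mo96,Mo99}, the role of this equation is played by an equation in characteristic $p$ whose $p$-curvature is nilpotent and satisfies an open condition. Such an equation exists on a general curve. Whether it exists on \emph{every} curve is one of the basic open problems of the theory. In this article we give a method which produces equations with nilpotent and nowhere vanishing $p$-curvature on a prescribed curve of genus zero.

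We recall the setting. Let $k$ be an algebraically closed field of odd characteristic $p$. Let $(C,D)$ be a hyperbolic curve of type $(g,r)$ over $k$. That is, $C$ is a connected smooth projective curve of genus $g$, and $D$ is a reduced divisor of degree $r$ with $2g-2+r>0$. Put $T=T_C(-D)$, and let $F$ be the absolute Frobenius of $C$. An \emph{indigenous bundle} is a $\P^1$-bundle $\sP$ over $C$ with a connection, logarithmic with nilpotent residues along $D$, which admits a section whose Kodaira--Spencer map is an isomorphism. The section gives a surjection $\ad\sP\to T$. The $p$-curvature is a map $\psi\colon F^*T\to\ad\sP$.

\begin{definition}[{\cite[Ch.~II]{Mo96}}]
An indigenous bundle is \emph{nilpotent} if $\psi$ has nilpotent values, and \emph{admissible} if $\psi$ vanishes nowhere. It is \emph{ordinary} if the composite $F^*T\to\ad\sP\to T$ induces a bijective semilinear endomorphism of $H^1(C,T)$. The curve is \emph{hyperbolically ordinary} if it carries a nilpotent ordinary indigenous bundle.
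\end{definition}

Mochizuki shows in loc.\ cit.\ that nilpotent indigenous bundles form a stack $\sN_{g,r}$, finite and flat of degree $p^{3g-3+r}$ over $\sM_{g,r}$. In genus zero this goes back to Dwork \cite{Dw}. By the \emph{multiplicity} of a nilpotent indigenous bundle we mean the length of the local ring of the fiber at the corresponding point. The ordinary ones are those of multiplicity one. They are admissible, and each of them determines a canonical lifting of $(C,D)$ to $W(k)$.

Admissibility is the first step of this uniformization. A nilpotent admissible indigenous bundle is the flat bundle attached to the local Frobenius liftings for some lifting of the curve modulo $p^2$ \cite[Ch.~II, \S\S1--2]{Mo96}. In the language of Lan--Sheng--Yang--Zuo \cite{LSYZ}, the uniformizing Higgs bundle then returns to itself, up to a twist by a line bundle, after one step of the Higgs--de Rham flow.

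\begin{question}[{\cite[Introduction, \S2.1]{Mo99}}]\label{question}
Is every hyperbolic curve in odd characteristic hyperbolically ordinary?
\end{question}

The answer is positive for a general curve of each type \cite{Mo96}, and for every curve of type $(0,4)$ by Bouw--Wewers \cite[\S6]{BW}. In characteristic three, Hoshi has settled unpointed curves of genus two \cite{Ho15} and unpointed hyperelliptic curves of genus at most five \cite{Ho19b}. He treats some further small triples $(g,r,p)$ in \cite{Ho19a}. Existence problems in genus zero in which the marked points are allowed to move are studied in \cite{BW} and \cite{Bo}.

For a prescribed curve, already admissibility is a difficulty. The admissible locus of $\sN_{g,r}$ is open and in general not closed. So all the admissible bundles on a general curve could acquire zeros of the $p$-curvature under specialization. Our main result, the \emph{admissibility theorem}, says that this never happens in genus zero.

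\begin{theorem}\label{main}
Every hyperbolic curve of type $(0,r)$ over $k$ carries a nilpotent admissible indigenous bundle whose multiplicity is prime to $p$. If $r\geq4$, it carries at least $(p+1)/2$ of them.
\end{theorem}

There is no restriction on $p$ relative to $r$, nor on the position of the marked points. In characteristic three the theorem answers Question \ref{question} in genus zero.

\begin{theorem}\label{char three}
In characteristic three, every hyperbolic curve of genus zero is hyperbolically ordinary. In particular, it has a canonical lifting to $W(k)$.
\end{theorem}

The method also applies to the first unpointed type.

\begin{theorem}\label{genus two}
Every curve of type $(2,0)$ over $k$ carries a nilpotent admissible indigenous bundle.
\end{theorem}

These results fall short of a full answer to Question \ref{question}. For $p\geq5$ we obtain multiplicity prime to $p$ and not multiplicity one, and in positive genus we prove only Theorem \ref{genus two}.

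Let us explain the proof. Put $n=r-3$ and $m=(p-1)/2$. Indigenous bundles form an affine space of dimension $n$. We study the functional $\tau$ which sums a polynomial over the nilpotent ones, with multiplicities. The equations of the nilpotent locus are lacunary, and this forces $\tau$ to vanish in degrees below $nm$. On the other hand, the non-admissible points are separated by polynomials of degree below $nm$. So it suffices to show that $\tau\neq0$.

This we prove by induction on $r$, and the main point is to change a local exponent. In degree $nm$, the functional does not depend on the local exponents of the equation. If we replace the exponent difference $0$ at the last marked point by $1$, then the nilpotent locus of the curve with $r-1$ marked points appears inside the new nilpotent locus. The rest of the latter is again under control by interpolation.

Several ingredients are classical. The use of lacunarity is a several-variable form of an argument of R\'edei \cite{Re}. The trace formula is that of Euler--Jacobi and Scheja--Storch \cite{SS}. The determinantal schemes are those of Heine--Stieltjes theory, see \cite{Sh}. The last step of the induction uses that the Hasse polynomial has simple zeros, which for $r=4$ is Igusa's theorem \cite{Ig}. The sections have the following contents.
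\begin{itemize}
\item Section \ref{sec:equations} gives equations for the nilpotent locus, with the local exponents as parameters.
\item Section \ref{sec:solutions} studies polynomial solutions and the associated determinantal ideals.
\item Section \ref{sec:trace} introduces the trace functionals.
\item Section \ref{sec:proof} proves Theorem \ref{main}.
\item Section \ref{sec:ordinary} returns to Question \ref{question} and proves Theorems \ref{char three} and \ref{genus two}.
\end{itemize}

{\bf Notations.}
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic $p=2m+1$.
\item $r\geq3$ is the number of marked points, and $n=r-3$.
\item $x$ is a coordinate on $\P^1$ such that $\infty$ is unmarked, and $\partial=d/dx$.
\item $z_1,\dots,z_r$ are the marked points, $P=\prod_{a=1}^r(x-z_a)$, and $P_1=P/(x-z_r)$.
\item $\deg f$, for a rational function $f$ of $x$, is its order of pole at $\infty$.
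\item $R[x]_{\leq s}$ and $R[t]_{\leq s}$ consist of the polynomials of total degree at most $s$.
\item $\delta=(0,\dots,0,1)\in k^r$.
\end{itemize}

\section{Equations of order two and their $p$-curvature}\label{sec:equations}

The purpose of this section is to write down the nilpotent locus. The results are essentially those of \cite{Dw} and \cite[Ch.~II, \S2]{Mo96}. We include proofs, because we need the dependence on the exponents.

Let $R$ be a $k$-algebra and $u\in R[x,1/P]$. The equation $y''=uy$ says that the column vector $(y,y')$ is horizontal for
$$
\nabla=\partial-A,\qquad A=\begin{pmatrix}0&1\\u&0\end{pmatrix}.
$$
The $p$-curvature $\psi=\nabla^p$ is a matrix commuting with $\nabla$. It has trace zero, since the determinant connection is trivial. We set
$$
h(u)=-\psi_{12},\qquad \Delta(u)=\tfrac12\tr(\psi^2).
$$
Then $\psi^2=\Delta(u)\cdot\mathrm{id}$ and $\partial\Delta(u)=0$. Both $h$ and $\Delta$ are universal polynomials in $u,u',u'',\dots$. We give $u^{(i)}$ \emph{degree} one and \emph{weight} $i+2$.

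\begin{lemma}\label{lacunary}
The following statements hold.
\begin{itemize}
\item[(i)] $h$ and $\Delta$ are isobaric, of weights $p-1$ and $2p$ respectively.
\item[(ii)] $h(u)=u^m+(\text{terms of degree}<m)$.
\item[(iii)] The derivative of $\Delta$ at $u$ in the direction $q$ is $\partial^{p-1}(h(u)q)$.
\item[(iv)] $\Delta(u)=u^p+(\text{terms of degree}\leq m+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By induction on $l$, the $(i,j)$ entry of the matrix $\nabla^l(\mathrm{id})$ has weight $l+i-j$. This gives (i). Hence $h$ has degree at most $m$ and $\Delta$ has degree at most $p$, and their parts of these degrees are multiples of $u^m$ and $u^p$. For constant $u$ we have $\psi=-A^p=-u^mA$. So both multiples are equal to one, and (ii) follows.

Replace $u$ by $u+\eta q$ with $\eta^2=0$. Then $\nabla$ becomes $\nabla+\eta B$, where the only nonzero entry of $B$ is $B_{21}=-q$. The $p$-curvature changes by
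$$
\eta\sum_{i=0}^{p-1}\nabla^iB\nabla^{p-1-i}=\eta\,(\ad\nabla)^{p-1}(B).
$$
As $\psi$ commutes with $\nabla$, we have $\tr(\psi\,[\nabla,M])=\partial\tr(\psi M)$ for any matrix $M$. So $\Delta$ changes by $\eta\,\partial^{p-1}\tr(\psi B)=\eta\,\partial^{p-1}(hq)$, which is (iii).

Let $h_j$ and $\Delta_j$ be the parts of degree $j$. Apply (iii) at $\sigma u$ in the direction $u$, with $\sigma$ an indeterminate. It gives $j\Delta_j(u)=\partial^{p-1}(h_{j-1}(u)u)$. Hence $\Delta_j(u)=0$ for $m+1<j<p$, which is (iv).
\end{proof}

\begin{notation}\label{setup}
Let $R$ be either a field containing $k$ or the ring $k[[\epsilon]]$. Let $z_1,\dots,z_r$ and $\xi_1,\dots,\xi_n$ be elements of $R$, all of whose pairwise differences are units. The $\xi_i$ are auxiliary points. Let $\sU$ be the affine space of functions
$$
u=U/P^2,\qquad U\in R[x]_{\leq 2r-4}.
$$
Define $e_a$ and $t_i$ by
$$
u=\frac{e_a-1}{4(x-z_a)^2}+O\Big(\frac1{x-z_a}\Big),\qquad t_i=u(\xi_i).
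$$
Thus $e_a$ is the square of the exponent difference at $z_a$. By Lagrange interpolation, $t=(t_1,\dots,t_n)$ and $e=(e_1,\dots,e_r)$ are affine coordinates on $\sU$. For fixed $e$ we obtain an affine space $\sU_e$ with coordinate ring $R[t]$. It is a torsor under
$$
Q=\{g/P\mid g\in R[x]_{\leq n-1}\}.
$$
We call $e$ \emph{integral} if each $e_a$ is the square of an element of $\F_p$.
\end{notation}

To work at infinity, we put $s=1/x$ and $\tilde y=y/x$. The equation becomes $d^2\tilde y/ds^2=\tilde u\tilde y$, where $\tilde u=x^4u$ is regular at $s=0$. We have $d\tilde y/ds=y-xy'$ and $d/ds=-x^2\partial$. The $p$-linearity of the $p$-curvature \cite[\S5]{Ka} therefore gives
\begin{equation}\label{infinity}
h(\tilde u)=x^{2p-2}h(u),\qquad \Delta(\tilde u)=x^{4p}\Delta(u),
\end{equation}
where the left hand sides are computed in the coordinate $s$.

\begin{lemma}\label{poles}
For $u\in\sU$, the function $P^{p-1}h(u)$ is a polynomial, and $\deg h(u)\leq2-2p$. If $e$ is integral and $u\in\sU_e$, then $P^p\Delta(u)$ is a polynomial of degree at most $n-1$ in $x^p$.
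\end{lemma}

\begin{proof}
The bounds at infinity follow from \eqref{infinity}. By Lemma \ref{lacunary} (i), the poles of $h$ and $\Delta$ at $z_a$ have orders at most $p-1$ and $2p$. For the same reason, the coefficient of $(x-z_a)^{-2p}$ in $\Delta$ is the same as for the equation with $u=(e_a-1)/(4(x-z_a)^2)$. If $e$ is integral, we may write $e_a=(2\kappa-1)^2$ with $\kappa\in\Z$. That equation then has the solution $(x-z_a)^\kappa$, so its $\Delta$ is zero. Since $\partial\Delta=0$, the pole at $z_a$ has order at most $p$.
\end{proof}

Put $V_i=\Delta(u)(\xi_i)$ for $1\leq i\leq n$. By Lemma \ref{lacunary} (iv),
\begin{equation}\label{V}
V_i=t_i^p+G_i(t,e),\qquad G_i\in R[t,e]\ \text{of total degree}\leq m+1.
\end{equation}

\begin{definition}
Let $N_e\subset\sU_e$ be the finite $R$-scheme defined by $V_1=\dots=V_n=0$. The length of a geometric fiber of $N_e$ at a point $u$ is denoted by $\mu(u)$.
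\end{definition}

If $e$ is integral, then Lemma \ref{poles} shows that the ideal of $N_e$ is generated by the coefficients of $P^p\Delta(u)$. So $N_e$ is the scheme of equations with nilpotent $p$-curvature.

To conclude the section, we recall the dictionary with indigenous bundles, see \cite[Ch.~I, \S2]{Mo96} and \cite[\S5]{BW}. Take $R=k$ and $D=\sum z_a$. For $u\in\sU_0$, we projectivize $\nabla$. We use the frame $(y,(x-z_a)y')$ at $z_a$ and the frame $(\tilde y,d\tilde y/ds)$ at infinity. The result is an indigenous bundle, with section $y=0$. This identifies $\sU_0$ with the space of indigenous bundles, as torsors under $Q=H^0(\P^1,\omega^{\otimes2}(D))$, and it identifies $N_0$ with the fiber of $\sN_{0,r}$. Up to a nonzero constant, the map $F^*T\to T$ is $h(u)(dx)^{p-1}$. The Serre dual of Frobenius is the Cartier operator, whose kernel is that of $\partial^{p-1}$. Therefore
\begin{equation}\label{ordinary}
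u\ \text{is ordinary}\iff q\mapsto\partial^{p-1}(h(u)q)\ \text{is injective on }Q.
\end{equation}

\section{Polynomial solutions}\label{sec:solutions}

Equations with nilpotent $p$-curvature have rational solutions, a fact exploited by Honda \cite{Hon} and Dwork \cite{Dw}. In this section we bound the degrees of these solutions and turn the bounds into interpolation statements.

We need the two cases $e=0$ and $e=\delta$. A function $u\in\sU_\delta$ has at most a simple pole at $z_r$, and we write $c(u)$ for its residue there.

\begin{lemma}\label{solution}
Let $R=K$ be an algebraically closed field. Suppose that we are in one of the following situations:
\begin{itemize}
\item[(a)] $u\in N_0$, and $w=P^{-m}$;
\item[(b)] $u\in N_\delta$ with $c(u)\neq0$, and $w=P_1^{-m}(x-z_r)$.
\end{itemize}
Then the solutions of $y''=uy$ in $K(x)$ form a line over $K(x^p)$. It is spanned by $y_u=wY_u$, where $Y_u$ is a squarefree polynomial prime to $P$. Moreover, $h(u)=\lambda y_u^2$ with $\lambda\in K(x^p)^\times$, and
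$$
\deg y_u\in\{1-pj,\,-pj\}\quad\text{for some integer } j=j(u)\geq1.
$$
\end{lemma}

\begin{proof}
The order of a nonzero solution at any point satisfies the indicial equation modulo $p$. It is congruent to $0$ or $1$ at a finite unmarked point, and to $-m$ at a point $z_a$ with $e_a=0$. The degree of the solution is congruent to $0$ or $1$. In case (b), the order at $z_r$ is congruent to $1$. Indeed, the only other possibility is an order $pi$. Then $y''$ would have order at least $pi$, whereas $uy$ would have order $pi-1$.

By Cartier descent \cite[Theorem 5.1]{Ka}, the dimension of the solution space over $K(x^p)$ equals $\dim\ker\psi\geq1$. Suppose it is two. Let $\sO$ be the local ring at $z_1$. The solutions in $\sO$ form a saturated $\sO^p$-submodule of rank two, so their image in $\sO/(x-z_1)^p$ has dimension two. This gives solutions with two different orders modulo $p$ at $z_1$, a contradiction. So the solutions form a line, and $\psi\neq0$. After multiplying a solution by an element of $K(x^p)$, we obtain $y=wY_u$ as in the statement.

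The matrix $\psi$ is nilpotent and kills $(y,y')$. Hence
\begin{equation}\label{psi}
\psi=-\lambda\begin{pmatrix}y\\y'\end{pmatrix}\begin{pmatrix}-y'&y\end{pmatrix},\qquad h=\lambda y^2
\end{equation}
for some $\lambda\in K(x)^\times$. Both $\psi$ and the product of the column and the row commute with $\nabla$, so $\lambda\in K(x^p)$.

By Lemma \ref{poles}, the order of $\lambda=h/y^2$ is at least $-2$ at a finite unmarked point, and at least $0$ where $e_a=0$. In case (b) it is at least $-p-1$ at $z_r$. All these orders are multiples of $p$. So $\lambda$ is a polynomial in case (a), and $\deg\lambda\geq-p$ in both cases. It follows that
$$
2\deg y=\deg h-\deg\lambda\leq 2-p<0.
$$
As $\deg y$ is congruent to $0$ or $1$, the lemma follows.
\end{proof}

\begin{lemma}\label{criterion}
A point $u\in N_0(k)$ is admissible if and only if $j(u)=1$.
\end{lemma}

\begin{proof}
We count the zeros of the $p$-curvature. At a finite unmarked point, the vector $(y_u,y_u')$ is regular and nonzero. So by \eqref{psi} the order of $\psi$ is that of $\lambda$.

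At $z_a$, put $\zeta=x-z_a$. In the frame $(y,\zeta y')$, the $p$-curvature along $\zeta\partial$ is
$$
-\lambda\zeta^{p-1}\begin{pmatrix}y_u\\ \zeta y_u'\end{pmatrix}\begin{pmatrix}-\zeta y_u'&y_u\end{pmatrix}.
$$
As $y_u$ has order $-m$, its order is again that of $\lambda$.

At infinity, $\hat y=x^{pj-1}y_u$ is a solution of the transformed equation, of order $0$ or $1$. By \eqref{infinity} we have $h(\tilde u)=\lambda x^{2p-2pj}\hat y^2$. So \eqref{psi}, applied in the coordinate $s$, gives the order $2p(j-1)-\deg\lambda$. The total number of zeros is therefore $2p(j-1)$.
\end{proof}

We return to a general $R$ as in Notation \ref{setup}.

\begin{construction}\label{matrix}
Let $\kappa\in\Z^r$ and $j\in\Z$. Put
$$
e_a=(2\kappa_a-1)^2,\qquad w=\prod_a(x-z_a)^{\kappa_a},\qquad \ell=1-pj-\sum_a\kappa_a,
$$
and assume $\ell\geq-1$. For $u\in\sU_e$ we define
$$
M_u\colon R[x]_{\leq \ell}\to R[x]_{\leq \ell+n-1},\qquad M_u(Y)=Pw^{-1}\big((wY)''-uwY\big).
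$$
Let us check that the target is correct. The double poles of $w^{-1}((wY)''-uwY)$ cancel by the choice of $e$, so $M_u(Y)$ is a polynomial. At infinity we have $wY=x^{-pj}(\alpha x+\beta+O(1/x))$. So both $(wY)''$ and $uwY$ have degree at most $-pj-3$, which gives $\deg M_u(Y)\leq\ell+r-4$.

The entries of $M_u$ have degree at most one in $t$. We let $I(\kappa,j)\subset R[t]$ be the ideal generated by the minors of size $\ell+1$. For $\ell=-1$ it is generated by the empty minor $1$.
\end{construction}

\begin{lemma}\label{minors}
In the situation of Construction \ref{matrix}, we have $R[t]=I(\kappa,j)+R[t]_{\leq\ell}$.
\end{lemma}

\begin{proof}
We may assume $n\geq1$ and $\ell\geq0$. Write $u=u_0+g/P$, and use the coefficients $g_0,\dots,g_{n-1}$ of $g$ as affine coordinates. The linear part of $M_u$ is multiplication by $-g$. Up to sign its matrix is $(g_{i-b})$, with $0\leq i\leq\ell+n-1$ and $0\leq b\leq\ell$.

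Given $0\leq l_0\leq\dots\leq l_\ell\leq n-1$, take the minor of this matrix with rows $i_b=l_b+b$. Its diagonal term is $g_{l_0}\cdots g_{l_\ell}$. By the rearrangement inequality, the sum of the squares of the indices is strictly larger in every other term. By descending induction on this sum, every monomial of degree $\ell+1$ is an integral combination of such minors. So it is congruent modulo $I(\kappa,j)$ to a polynomial of degree at most $\ell$. An induction on the degree concludes the proof.
\end{proof}

We shall use three instances of the construction. The last two are defined for $r\geq4$.
$$
\begin{array}{c|c|c|c|c}
\text{ideal}&\kappa&j&e&\ell\\ \hline
I^{\mathrm{nil}}&(-m,\dots,-m)&1&0&(n+1)m\\
I^{\mathrm{bad}}&(-m,\dots,-m)&2&0&(n-1)m-1\\
I^{\mathrm{log}}&(-m,\dots,-m,1)&1&\delta&nm-1
\end{array}
$$
The corresponding matrices are denoted by $M^{\mathrm{nil}}$, $M^{\mathrm{bad}}$ and $M^{\mathrm{log}}$.

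\begin{corollary}\label{ideals}
Over an algebraically closed field, the following statements hold.
\begin{itemize}
\item[(i)] $I^{\mathrm{nil}}$ vanishes at every point of $N_0$.
\item[(ii)] A point $u\in N_0$ is non-admissible if and only if $I^{\mathrm{bad}}$ vanishes at $u$.
\item[(iii)] $I^{\mathrm{log}}$ vanishes at every point $u\in N_\delta$ with $c(u)\neq0$.
\item[(iv)] If $u\in N_0$ is admissible, then the kernel of $M_u^{\mathrm{nil}}$ is the line spanned by $Y_u$.
\end{itemize}
\end{corollary}

\begin{proof}
We apply Lemma \ref{solution}. Since $Y_u$ is squarefree, the kernel of $M_u$ consists in each case of the products $fY_u$, where $f$ is a polynomial in $x^p$ and $\deg(fy_u)\leq1-pj$. So it is nonzero exactly when $j(u)\geq j$, and it is a line when $j(u)=j$. Now use Lemma \ref{criterion}.
\end{proof}

\section{Trace functionals}\label{sec:trace}

We keep Notation \ref{setup} and regard $e$ as a vector of variables. Since $m+1<p$, the equations \eqref{V} show that
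$$
\Lambda=R[t,e]/(V_1,\dots,V_n)
$$
is free over $R[e]$. A basis is given by the monomials in $t$ with all exponents less than $p$, which we call \emph{reduced}. Let $\rho\colon\Lambda\to R[e]$ be the coefficient of $(t_1\cdots t_n)^{p-1}$ in this basis.

\begin{definition}
For $f\in R[t]$, we set $\tau_e(f)=\Tr_{\Lambda/R[e]}(f)$.
\end{definition}

The formation of $\tau_e$ commutes with specialization of $e$ and with base change. Over an algebraically closed field, and for a fixed value of $e$, we have
\begin{equation}\label{sum}
\tau_e(f)=\sum_{u\in N_e}\mu(u)f(u).
\end{equation}

Let $J=\det(\partial V_i/\partial t_j)$. By \eqref{V}, its total degree in $(t,e)$ is at most $nm$, which is only half of $n(p-1)$. We write $J^{\mathrm{top}}(t,e)$ for its homogeneous part of degree $nm$.

\begin{proposition}\label{trace}
Let $f\in R[t]$.
\begin{itemize}
\item[(i)] If $f$ has degree less than $nm$, then $\tau_e(f)=0$.
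\item[(ii)] Let $f$ be homogeneous of degree $nm+l$ with $l\geq0$. Then $\tau_e(f)$ has degree at most $l$ in $e$. Its homogeneous part of degree $l$ is the coefficient of $(t_1\cdots t_n)^{p-1}$ in the polynomial $J^{\mathrm{top}}f$.
\end{itemize}
In particular, the restriction of $\tau_e$ to $R[t]_{\leq nm}$ does not depend on $e$.
\end{proposition}

\begin{proof}
Modulo the $V_i$, a monomial divisible by some $t_i^p$ is congruent to a polynomial of smaller total degree in $(t,e)$. So if $f_1\in R[t,e]$ has total degree at most $n(p-1)+l$, then $\rho(f_1)$ has degree at most $l$. Its part of degree $l$ is the coefficient of $(t_1\cdots t_n)^{p-1}$ in the part of $f_1$ of degree $n(p-1)+l$. Therefore both statements follow from the formula
$$
\tau_e(f)=\rho(Jf).
$$

This formula is a case of \cite{SS}, and we recall the argument. Write
$$
V_i(t)-V_i(t')=\sum_jb_{ij}(t,t')(t_j-t_j').
$$
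We may take $(b_{ij})$ to be the diagonal matrix with entries $(t_i-t_i')^{p-1}$, plus terms of smaller degree in $(t,t')$. Let $b=\sum_\nu a_\nu\otimes a'_\nu$ be the image of $\det(b_{ij})$ in $\Lambda\otimes_{R[e]}\Lambda$. Then $\sum a_\nu a_\nu'=J$. By Cramer's rule, $(a\otimes1)b=(1\otimes a)b$ for all $a\in\Lambda$. As $\rho$ kills all polynomials of degree less than $n(p-1)$ in $t$, we have $(\rho\otimes1)(b)=1$. Hence $a=\sum\rho(aa_\nu)a'_\nu$ for all $a$. So multiplication by $f$ has trace $\sum\rho(fa'_\nu a_\nu)=\rho(Jf)$.
\end{proof}

The next result reduces Theorem \ref{main} to a nonvanishing statement.

\begin{proposition}\label{reduction}
Let $R=k$ and $r\geq4$. If $\tau_0\neq0$, then $N_0$ has at least $m+1$ admissible points of multiplicity prime to $p$.
\end{proposition}

\begin{proof}
Let $S$ be the set of such points. By \eqref{sum} and Corollary \ref{ideals} (ii),
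$$
\tau_0(f)=\sum_{u\in S}\mu(u)f(u)\qquad\text{for }f\in I^{\mathrm{bad}}.
$$
Suppose $S$ is empty. Then $\tau_0$ kills $I^{\mathrm{bad}}$. It also kills $k[t]_{\leq(n-1)m-1}$, by Proposition \ref{trace} (i). So $\tau_0=0$ by Lemma \ref{minors}, a contradiction.

Pick $u\in S$. Some maximal minor of $M^{\mathrm{bad}}$ is nonzero at $u$, and it has degree at most $(n-1)m$. Multiply it by $|S|-1$ polynomials of degree one, so that the product vanishes at the other points of $S$ and not at $u$. The product has nonzero trace. Hence $(n-1)m+|S|-1\geq nm$.
\end{proof}

Finally, we record how $J^{\mathrm{top}}$ depends on the last marked point and on its exponent. Let $r\geq4$. For $X\in R[x]_{\leq n}$, put
$$
\Phi(X)=\det\Big(\partial^{p-1}\big((P_1X)^mx^{j-1}\big)(\xi_i)\Big)_{1\leq i,j\leq n}.
$$
Up to a unit, this is the Hasse--Witt determinant of the hyperelliptic equation $y^2=P_1X$. What matters for us is that \emph{$\Phi$ does not involve $z_r$}.

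Write $u=u_0+u_{\mathrm{lin}}$, with $u_{\mathrm{lin}}$ linear in $(t,e)$. On the subspace $e_1=\dots=e_{r-1}=0$ we have
$$
u_{\mathrm{lin}}=\frac{X}{P_1\,(x-z_r)^2},\qquad X=X(t,e_r)\in R[x]_{\leq n}.
$$
The map $(t,e_r)\mapsto X$ is a linear isomorphism, and $e_r=4X(z_r)/P_1(z_r)$.

\begin{lemma}\label{top}
On the subspace $e_1=\dots=e_{r-1}=0$, the polynomial $J^{\mathrm{top}}$ equals $\Phi(X(t,e_r))$ up to a unit of $R$.
\end{lemma}

\begin{proof}
Write $\partial u/\partial t_j=\gamma_j/P$. The $\gamma_j$ form a basis of $R[x]_{\leq n-1}$. By Lemma \ref{lacunary} (ii) and (iii), $J^{\mathrm{top}}$ is the determinant of the matrix with entries $\partial^{p-1}(u_{\mathrm{lin}}^m\gamma_j/P)(\xi_i)$. It remains to observe that
$$
u_{\mathrm{lin}}^m\gamma_j/P=P^{-p}(P_1X)^m\gamma_j,
$$
and that $P^{-p}$ commutes with $\partial$.
\end{proof}

\section{Admissibility theorem}\label{sec:proof}

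In this section we prove Theorem \ref{main}. We compare the curve with the one obtained by forgetting the last marked point, and we let that point move.

\begin{notation}\label{moving}
Let $r\geq4$, and let $z_1,\dots,z_{r-1},z,\xi_1,\dots,\xi_n$ be distinct elements of $k$. We take
$$
R=k[[\epsilon]],\qquad z_r=z+\epsilon,\qquad e=\delta.
$$
Let $K$ be an algebraic closure of the fraction field of $R$. We write $\widehat\tau\colon R[t]\to R$ for the functional $\tau_\delta$ over $R$. The objects attached to the $r-1$ points $z_1,\dots,z_{r-1}$ carry the mark $\flat$. They are defined over $k$.
\end{notation}

The residue $c$ at $z_r$ is a polynomial of degree one in $t$. Its linear part is $g/P\mapsto g(z_r)/P_1(z_r)$, so it belongs to a system of affine coordinates on $\sU_\delta$. On the hyperplane $c=0$, the function $u$ has no pole at $z_r$. Hence
$$
\sU_\delta\cap\{c=0\}=\sU_0^\flat\otimes_kR,\qquad N_\delta\cap\{c=0\}=N_0^\flat\otimes_kR
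$$
as schemes. On this hyperplane, the source of $M^{\mathrm{nil},\flat}$ is $R[x]_{\leq nm}$, and Construction \ref{matrix} gives
\begin{equation}\label{restriction}
M^{\mathrm{log}}_u(Y)=M_u^{\mathrm{nil},\flat}\big((x-z_r)Y\big),\qquad Y\in R[x]_{\leq nm-1}.
\end{equation}

The following proposition is the key step. It says that for the exponent $\delta$, the whole functional is controlled by its lowest degree.

\begin{proposition}\label{key}
Let $\nu\geq1$. If $\widehat\tau(f)\in\epsilon^\nu R$ for all $f\in R[t]_{\leq nm}$, then $\widehat\tau(f)\in\epsilon^\nu R$ for all $f\in R[t]$.
\end{proposition}

\begin{proof}
By \eqref{sum}, the functional $\widehat\tau$ kills every polynomial which vanishes on the set $N_\delta(K)$. By Corollary \ref{ideals} (iii), this applies to the elements of $cI^{\mathrm{log}}$. Lemma \ref{minors} gives
$$
cR[t]=cI^{\mathrm{log}}+cR[t]_{\leq nm-1}.
$$
So the assumption implies $\widehat\tau(cR[t])\subset\epsilon^\nu R$.

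Now let $f\in R[t]$ be arbitrary. By Lemma \ref{minors} for $r-1$ points, there is an $f_0\in R[t]_{\leq nm}$ such that the image of $f-f_0$ in $R[t]/(c)$ lies in the ideal generated by $I^{\mathrm{nil},\flat}$. By \eqref{restriction}, in a suitable basis the matrix $M^{\mathrm{nil},\flat}$ is obtained from $M^{\mathrm{log}}|_{c=0}$ by adding one column. Expanding its minors along that column, we see that $I^{\mathrm{nil},\flat}$ is contained in the image of $I^{\mathrm{log}}$. Hence we may write
$$
f=f_0+f_1+cf_2,\qquad f_1\in I^{\mathrm{log}}.
$$

The polynomial $f_1$ vanishes at the points of $N_\delta(K)$ with $c\neq0$, by Corollary \ref{ideals} (iii). On $c=0$ it agrees with $f-f_0$. So it vanishes at the remaining points as well, by Corollary \ref{ideals} (i). Thus $\widehat\tau(f_1)=0$, and the other two terms have trace in $\epsilon^\nu R$.
\end{proof}

\begin{proposition}\label{simple zero}
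Suppose that $N_0^\flat$ has an admissible point $v$ whose multiplicity $\mu^\flat(v)$ is prime to $p$. Then $\widehat\tau(R[t])\not\subset\epsilon^2R$.
\end{proposition}

\begin{proof}
We regard $v$ as an $R$-point of $N_\delta$. We first compute its multiplicity in $N_\delta\otimes K$. The polynomial $\beta=(P^p\Delta(u))(z_r)\in R[t]$ belongs to the ideal of $N_\delta$. It vanishes on $c=0$, where $\Delta(u)$ has no pole at $z_r$. So $\beta=c\beta_1$. We differentiate at $v$ in a direction $q\in Q$ with residue one at $z_r$. By Lemma \ref{lacunary} (iii),
$$
\beta_1(v)=\big(P^p\,\partial^{p-1}(h(v)q)\big)(z_r)=-P_1(z_r)^p\,h(v)(z_r).
$$
This is nonzero in $K$, because $h(v)\in k(x)^\times$ and $z_r$ is transcendental over $k$. Thus near $v$ the scheme $N_\delta\otimes K$ lies in the hyperplane $c=0$, and its multiplicity at $v$ is $\mu^\flat(v)$.

Next we evaluate $I^{\mathrm{log}}$ at $v$. The map $M_v^{\mathrm{nil},\flat}$ is defined over $k$. By Corollary \ref{ideals} (iv), it induces a split injection on $R[x]_{\leq nm}/RY_v$. Multiplication by $x-z_r$ gives a map
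$$
R[x]_{\leq nm-1}\to R[x]_{\leq nm}/RY_v
$$
between free modules of the same rank, with cokernel $R/(Y_v(z_r))$. By \eqref{restriction}, the maximal minors of $M_v^{\mathrm{log}}$ therefore generate the ideal $(Y_v(z_r))$. So there is an $f_1\in I^{\mathrm{log}}$ with $f_1(v)=Y_v(z_r)$.

Choose $f_2\in R[t]$ which takes the value one at $v$ and vanishes at the other points of $N_0^\flat(k)$. By Corollary \ref{ideals} (iii), the product $f_1f_2$ vanishes at all points of $N_\delta(K)$ other than $v$. Hence
$$
\widehat\tau(f_1f_2)=\mu^\flat(v)\,Y_v(z+\epsilon).
$$
As $Y_v$ is squarefree, this is not divisible by $\epsilon^2$.
\end{proof}

We now pass from the exponent $\delta$ to the exponent $0$.

\begin{proposition}\label{step}
Let $z_1,\dots,z_r\in k$ be distinct, with $r\geq4$. Suppose that Theorem \ref{main} holds for the points $z_1,\dots,z_{r-1}$. Then the functional $\tau_0$ attached to $z_1,\dots,z_r$ is nonzero on $k[t]_{\leq nm+1}$.
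\end{proposition}

\begin{proof}
Call the last point $z$, and use Notation \ref{moving}. The functional $\widehat\tau$ reduces to $\tau_\delta$ modulo $\epsilon$. Assume that $\tau_0$ vanishes on $k[t]_{\leq nm+1}$. We reach a contradiction in three steps.

{\itshape Step 1. Vanishing of $\tau_\delta$.} By Proposition \ref{trace}, the functional $\tau_\delta$ agrees with $\tau_0$ on $k[t]_{\leq nm}$, so it vanishes there. Proposition \ref{key} with $\nu=1$ shows that $\tau_\delta$ vanishes identically.

{\itshape Step 2. The form $\Phi$.} We work over $k$, on the subspace $e_1=\dots=e_{r-1}=0$. Write
$$
J^{\mathrm{top}}=J_0(t)+e_rJ_1(t)+e_r^2(\cdots),
$$
where $J_0$ and $J_1$ are homogeneous of degrees $nm$ and $nm-1$.

By Proposition \ref{trace} (ii), the monomial $(t_1\cdots t_n)^{p-1}$ does not occur in $J_0f$ for any form $f$ of degree $nm$. So $J_0$ contains no reduced monomial.

For a form $f$ of degree $nm+1$, the polynomial $\tau_e(f)$ has degree at most one in $e_r$. It vanishes at $e_r=0$ by assumption, and at $e_r=1$ by Step 1. So it is zero. By Proposition \ref{trace} (ii) again, $(t_1\cdots t_n)^{p-1}$ does not occur in $J_1f$. So $J_1$ contains no reduced monomial either.

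We conclude that $J^{\mathrm{top}}\in(t_1^p,\dots,t_n^p,e_r^2)$. By Lemma \ref{top}, this gives
\begin{equation}\label{Phi}
\Phi\in\big(L_1^p,\dots,L_n^p,\ X(z)^2\big)
\end{equation}
for some linear forms $L_i$ on $k[x]_{\leq n}$.

{\itshape Step 3. Moving the last point.} We now work over $R$, with $z_r=z+\epsilon$. The form $\Phi$ is unchanged. The polynomial $X=X(t,0)$ vanishes at $z_r$, so $X=(x-z-\epsilon)g$ with $g$ linear in $t$. In particular, $X(z)=-\epsilon g(z)$. Substituting into \eqref{Phi} and using Lemma \ref{top} over $R$, we obtain
$$
J^{\mathrm{top}}(t,0)\in(t_1^p,\dots,t_n^p,\epsilon^2)\subset R[t].
$$
By Proposition \ref{trace}, it follows that $\widehat\tau(R[t]_{\leq nm})\subset\epsilon^2R$. Proposition \ref{key} with $\nu=2$ gives $\widehat\tau(R[t])\subset\epsilon^2R$. This contradicts Proposition \ref{simple zero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
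We argue by induction on $r$. Let $r=3$. Then $n=0$, and $N_0=\sU_0$ is a single reduced point $u$. We have $\deg y_u\geq-3m>1-2p$. So $j(u)=1$, and $u$ is admissible by Lemma \ref{criterion}.

Let $r\geq4$. The induction hypothesis and Proposition \ref{step} give $\tau_0\neq0$. Proposition \ref{reduction} then provides at least $m+1=(p+1)/2$ admissible points of multiplicity prime to $p$.
\end{proof}

\section{Hyperbolic ordinariness}\label{sec:ordinary}

We come back to Question \ref{question}. In characteristic three, Hoshi \cite{Ho15,Ho19a} describes nilpotent admissible indigenous bundles through eigenforms of the Cartier operator. The next lemma is an elementary instance of this point of view.

\begin{lemma}\label{three}
Let $p=3$. Then every admissible point $u\in N_0(k)$ is ordinary.
\end{lemma}

\begin{proof}
By Lemmas \ref{solution} and \ref{criterion}, we have $h(u)=\lambda Y^2/P^2$, where $Y=Y_u$ is squarefree of degree $r-2$ or $r-3$ and $\lambda\in k(x^3)^\times$. Let $q=g/P\in Q$ satisfy $\partial^2(h(u)q)=0$. We have
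$$
h(u)q=\lambda\,(Y/P)^3\cdot g/Y,
$$
so $\partial^2(g/Y)=0$. As $\deg g\leq r-4<\deg Y$, the function $g/Y$ is a sum of simple fractions $\alpha_i/(x-s_i)$ with distinct $s_i$. Its second derivative is $\sum2\alpha_i/(x-s_i)^3$. Hence $g=0$, and $u$ is ordinary by \eqref{ordinary}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char three}]
Combine Theorem \ref{main} with Lemma \ref{three}. The canonical lifting is the one attached to a nilpotent ordinary indigenous bundle in \cite[Ch.~III]{Mo96}.
\end{proof}

The theorem has the following concrete consequence.

\begin{corollary}
Let $p=3$, and let $z_1,\dots,z_r\in k$ be distinct, with $r\geq3$. There are signs $\sigma_a=\pm1$ with $\sum\sigma_a\equiv0\pmod3$ such that the form $\sum_a\sigma_a\,dx/(x-z_a)$ has only simple zeros on $\P^1$.
\end{corollary}

\begin{proof}
Take an admissible $u\in N_0(k)$. By the proof of Lemma \ref{criterion}, the factor $\lambda$ is constant. For $p=3$ we have $h(u)=u$ by Lemma \ref{lacunary} (i) and (ii). After rescaling $y=Y_u/P$, we therefore have $u=-y^2$. As $e=0$, the residue of $y\,dx$ at each $z_a$ is $\pm1$. As $\deg y\in\{-2,-3\}$, the form $y\,dx$ has order $0$ or $1$ at infinity. Its finite zeros are those of the squarefree polynomial $Y_u$.
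\end{proof}

Next we turn to genus two. For this we extend the nonvanishing of the trace to other exponents.

\begin{proposition}\label{exponents}
Let $R=k$ and $r\geq4$. If $e\in k^r$ satisfies $\sum_ae_a\neq1$, then $\tau_e\neq0$.
\end{proposition}

\begin{proof}
If $\tau_0$ is nonzero on $k[t]_{\leq nm}$, then so is $\tau_e$, by Proposition \ref{trace}. Suppose that $\tau_0$ vanishes there. As in Step 1 of the proof of Proposition \ref{step}, we get $\tau_\delta=0$. Any marked point can play the role of the last one. So $\tau_e=0$ whenever $e$ is a standard basis vector of $k^r$.

By Theorem \ref{main} and Proposition \ref{step}, there is an $f\in k[t]_{\leq nm+1}$ with $\tau_0(f)\neq0$. The polynomial $\tau_e(f)$ has degree at most one in $e$. Hence $\tau_e(f)=(1-\sum_ae_a)\,\tau_0(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus two}]
Write $C$ as a double cover of $\P^1$ branched at six finite points $z_1,\dots,z_6$. Take $e_a=1/4$ for all $a$. Then $e$ is integral and $\sum e_a=3/2\neq1$. So $\tau_e\neq0$ by Proposition \ref{exponents}.

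We claim that some $u\in N_e$ has nonzero $p$-curvature. Let $I\subset k[t]$ be the ideal generated by the three polynomials $h(u)(\xi_i)$. By Lemma \ref{lacunary} (ii), their leading forms are the $t_i^m$, so $k[t]=I+k[t]_{\leq3(m-1)}$. If the claim were false, then $\tau_e$ would kill $I$ by \eqref{sum}. By Proposition \ref{trace} (i) it would then be zero. The claim follows.

We pull back the projective connection $u$ to $C$. At a ramification point, write $x=z_a+s^2$. In the coordinate $s$, the function $u$ is replaced by
$$
4s^2\,u(z_a+s^2)+\frac{3}{4s^2}.
$$
This is regular, because $(e_a-1)/4=-3/16$. So we obtain an indigenous bundle on the unpointed curve $C$, whose $p$-curvature is nilpotent and nonzero.

It remains to see that it is admissible. After choosing a theta characteristic, we may lift it to a flat bundle $H$ of rank two with trivial determinant. The distinguished section corresponds to a non-horizontal line subbundle $L\subset H$ of degree one. Let $H_0\subset H$ be the kernel of $\psi$. It is a horizontal line subbundle, so $p$ divides its degree. It maps nontrivially to $H/L$, so its degree is negative, hence at most $-p$. Now $\psi$ induces a nonzero map
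$$
H/H_0\to H_0\otimes\omega_C^{\otimes p}.
$$
This is a section of a line bundle of degree $2\deg H_0+2p\leq0$. So it vanishes nowhere.
\end{proof}

\begin{remark}
Let us indicate what is missing in genus zero for $p\geq5$. The Jacobian $J$ is nonzero exactly at the points of $N_0$ of multiplicity one. By \eqref{sum}, the curve is hyperbolically ordinary if and only if $\tau_0(Jf)\neq0$ for some $f$. We have shown that $J$ is nonzero in the coordinate ring of $N_0$, while Question \ref{question} asks for $J^2$ to be nonzero there. The functional $f\mapsto\tau_e(Jf)$ is known to be independent of $e$ only on the constants, and this is too little for our induction.
\end{remark}

\end{document}
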